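\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathcal G_*}
\newcommand{\ii}{\mathbb I}
\DeclareMathOperator{\emb}{emb}

\title{On the moment problem for local weak limits\\ of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the method of moments is valid for local weak convergence whenever it is valid for the degree of a random vertex. If the number of copies per vertex of every connected graph converges, and the limiting degree moments are determinate in the sense of Stieltjes, then the graphs converge locally weakly. In particular, Carleman's condition on the degree moments suffices. This growth condition is optimal, even for forests.

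As applications we confirm, in a stronger form, an expectation of Bollob\'as and Riordan about tree counts, and we extend to unbounded degrees the theorem of Borgs, Chayes, Kahn and Lov\'asz that right convergence implies local convergence.

\smallskip
\emph{keywords}: local weak limit, moment problem, subgraph count, unimodular random graph, right convergence
\end{abstract}

\section{Introduction}

All graphs in this paper are simple and locally finite. We write $d(v)$ for the degree of $v$, $|G|$ for the number of vertices of $G$, $\N=\{0,1,\dots\}$ and $(x)_k=x(x-1)\cdots(x-k+1)$. Let $\G$ be the space of isomorphism classes of connected rooted graphs $(G,o)$, two of which are close if large balls around their roots are isomorphic. For a finite nonempty $G$, let $U(G)$ be the law of the component of a uniformly random vertex, rooted at that vertex. Finite graphs $G_n$ \emph{converge locally weakly} if $U(G_n)$ has a weak limit on $\G$, see \cite{BS,AL}.

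A law $\mu$ on $\G$ is \emph{unimodular} if it obeys the mass transport principle
\[
 \E_\mu\sum_v F(G,o,v)=\E_\mu\sum_v F(G,v,o)
\]
for every Borel $F\ge0$ on doubly rooted graphs. Each $U(G)$ is unimodular, and so are mixtures and weak limits of unimodular laws \cite{AL}.

Let $\hom(H,G)$ count the homomorphisms from $H$ to $G$, and let $\emb(H,G)$ count the injective ones, which we call embeddings. A sequence $G_n$ is \emph{left convergent} if $\hom(H,G_n)/|G_n|$ has a finite limit for every finite connected $H$. The limits $m_k$ for the stars $H=K_{1,k}$ are its \emph{degree moments}.

For bounded degrees, left convergence and local weak convergence are the same thing \cite{BCKL,Lov}. For unbounded degrees neither implies the other. Kurauskas \cite{Kur} determined when local weak convergence implies convergence of the counts. By comparing $H$ with a star through Sidorenko's inequality \cite{Sid}, he showed that convergence of degree moments is the right condition.

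The opposite direction is a moment problem. Bollob\'as and Riordan \cite{BR} pointed out that tree counts act as moments of the local neighbourhood and need not determine its law. They expected that the counts do determine it when they are exponentially bounded. Sawin and Wood \cite{SW} developed a general theory of moments of random objects, which covers local weak convergence in the case of trees. It is based on M\"obius inversion and requires a summability condition on the whole family of moments. Such inversions are limited to light tails: the series $\pr(d=0)=\sum_k(-1)^k\E(d)_k/k!$ converges absolutely only if $\E\,2^d<\infty$.

Our main result, Theorem~\ref{thm.main}, reduces the problem to the classical moment problem for a single random variable, the degree. Cycles are allowed, and no growth condition is placed on any count other than those of stars. For example, $\E e^{c\sqrt d}<\infty$ is enough, and the exponent $1/2$ cannot be lowered.

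The paper is organised as follows. Section~\ref{sec.main} contains Theorem~\ref{thm.main} and its proof. Section~\ref{sec.sharp} shows in which senses its hypothesis is necessary, with one construction postponed to the appendix. Section~\ref{sec.app} treats tree counts, random graphs and right convergence.

\section{From subgraph counts to the local weak limit}\label{sec.main}

Let $\mu$ be unimodular and let $H$ be a connected graph on $[h]=\{1,\dots,h\}$. For $u\in[h]$ and $x\in\N^h$ put
\[
 \hom_\mu(H,x)=\E_\mu\,\#\{\text{homomorphisms }\phi:H\to G:\ \phi(u)=o,\ d(\phi(i))=x_i\text{ for all }i\}.
\]
This number is finite. It does not depend on $u$: given another vertex $w$ of $H$, let each $\phi$ with these degrees send unit mass from $\phi(u)$ to $\phi(w)$. Define $\emb_\mu(H,x)$ in the same way with embeddings, and let $\hom_\mu(H)$ and $\emb_\mu(H)$ be the sums over $x$. For $\mu=U(G)$ these sums equal $\hom(H,G)/|G|$ and $\emb(H,G)/|G|$. We abbreviate $d(o)$ to $d$, so that $\hom_\mu(K_{1,k})=\E_\mu d^k$.

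A sequence $(m_k)$ is \emph{determinate} if at most one law on $[0,\infty)$ has these moments. A law with all moments finite is called determinate if its moment sequence is. Carleman's theorem \cite[Chapter~4]{Sch} states that a sufficient condition is
\begin{equation}\label{eq.carleman}
 \sum_{k\ge1}m_k^{-1/(2k)}=\infty .
\end{equation}

\begin{theorem}\label{thm.main}
Let $\mu_1,\mu_2,\dots$ be unimodular laws, for instance $\mu_n=U(G_n)$. Suppose that $\E_{\mu_n}d^k\to m_k<\infty$ for every $k$ and that $(m_k)$ is determinate. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $\emb_{\mu_n}(H)$ converges for every finite connected $H$;
\item $\hom_{\mu_n}(H)$ converges for every finite connected $H$;
\item $\mu_n$ converges weakly.
\end{enumerate}
When they hold, the weak limit is the only unimodular law $\mu$ with $\hom_\mu(H)=\lim\hom_{\mu_n}(H)$ for all finite connected $H$.
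\end{theorem}

For finite graphs, the implication from (iii) to (i) is contained in \cite[Theorem~2.1]{Kur} and does not need determinacy. The new assertions are the reverse implication and the uniqueness. They cannot be obtained by applying Carleman's theorem to each rooted count. Even for a geometric degree, the rooted count $d^3$ of $K_{1,3}$ violates (\ref{eq.carleman}).

Determinacy cannot be replaced by convergence of the degree distribution. Let the \emph{spider} $S(x,y)$ be the tree whose centre carries $x$ pendant edges and $y$ pendant paths of length two.

\begin{example}\label{ex.spider}
Let $X,X'$ be independent $\N$-valued variables with different laws and the same finite moments. A large forest of spiders distributed as $S(X+2,X'+2)$, and one of spiders distributed as $S(X'+2,X+2)$, have the same limiting subgraph counts and the same limiting degree distribution. Their local weak limits are different.
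\end{example}

The example is verified in Section~\ref{sec.sharp}. For the theorem we need four elementary or known facts. The first is a crude unimodular form of Sidorenko's inequality $\hom(H,G)\le\sum_v d(v)^{h-1}$ from \cite{Sid}. We use it, as in \cite{Kur}, to control every count by degree moments.

\begin{lemma}\label{lem.star}
If $\mu$ is unimodular and $H$ is connected with $h$ vertices, then $\hom_\mu(H)\le h\,\E_\mu d^{h-1}$.
\end{lemma}

\begin{proof}
For $u\in[h]$, sum $\hom_\mu(H,x)$ over those $x$ whose largest coordinate is $x_u$, using $u$ as the root. The other vertices of $H$ can be placed one at a time along a spanning tree. Each goes to a neighbour of a vertex of degree at most $d(o)$. The sum is therefore at most $\E_\mu d^{h-1}$. Now add over $u$.
\end{proof}

Let $N_{H,u}(G,o)$ be the number of homomorphisms with $\phi(u)=o$. Its square is the corresponding count for two copies of $H$ glued at $u$, so
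\begin{equation}\label{eq.L2}
 \E_\mu N_{H,u}^2\le(2h-1)\,\E_\mu d^{2h-2}.
\end{equation}

The second fact is due to Benjamini, Lyons and Schramm \cite{BLS}.

\begin{lemma}\label{lem.tight}
A sequence of unimodular laws with uniformly integrable root degree is tight.
\end{lemma}

\begin{proof}
For a Borel set $A\subseteq\G$, let $A^+$ consist of those $(G,o)$ such that $(G,v)\in A$ for $v=o$ or for a neighbour $v$ of $o$. Mass transport gives $\mu(A^+)\le\mu(A)+\E_\mu d\,\ii_A$. Start from $A=\{d\ge x\}$ and apply this $r$ times. By uniform integrability, the probability of a vertex of degree at least $x$ within distance $r$ of the root tends to $0$ as $x\to\infty$, uniformly along the sequence. Prescribing a degree bound for every $r$ defines a compact subset of $\G$, so tightness follows.
\end{proof}

Counts with prescribed degrees have been used before, for example in \cite{Deak}. They determine the law without any moment assumption.

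\begin{lemma}\label{lem.marked}
If $\mu,\mu'$ are unimodular and $\emb_\mu(H,x)=\emb_{\mu'}(H,x)$ for all connected $H$ and all $x$, then $\mu=\mu'$.
\end{lemma}

\begin{proof}
For $r\ge1$, let $B_r^-(G,o)$ be the ball of radius $r$ with all edges between two vertices at distance $r$ removed. The laws of these graphs determine $\mu$. Let $(F,u)$ be a possible value of $B_r^-$, and call a vertex of $F$ inner if its distance from $u$ is less than $r$.

Consider an embedding $\phi$ of $F$ with $\phi(u)=o$ and $d(\phi(i))=d_F(i)$ for all inner $i$. It maps the neighbourhood of each inner vertex onto the whole neighbourhood of its image. By induction on the distance from the root, $\phi$ is an isomorphism onto $B_r^-(G,o)$. Conversely, every rooted isomorphism onto $B_r^-(G,o)$ is such an embedding. Hence
\[
 |\mathrm{Aut}(F,u)|\;\mu\bigl(B_r^-\cong(F,u)\bigr)=\sum_x\emb_\mu(F,x),
\]
where the sum is over all $x$ with $x_i=d_F(i)$ for inner $i$.
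\end{proof}

The last fact is the half-line version of a theorem of M.~Riesz, see \cite{Sch,Sim}.

\begin{lemma}\label{lem.riesz}
If a law $\nu$ on $[0,\infty)$ is determinate, then polynomials are dense in $L^2(\nu)$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the closure of the polynomials in $L^2(\nu)$. Multiplication by $x$, defined on polynomials, is a densely defined non-negative symmetric operator in $\mathcal H$. Let $A$ be its Friedrichs extension. The spectral measure of $A$ at the vector $1$ is supported on $[0,\infty)$ and has the moments of $\nu$, so it equals $\nu$. Thus $f\mapsto f(A)1$ is an isometry of $L^2(\nu)$ into $\mathcal H$, and it fixes every polynomial. Since $f(A)1$ is a limit of polynomials, so is $f$.
\end{proof}

The core of the theorem is the following uniqueness statement. Its proof approximates one coordinate at a time, an idea taken from Petersen's theorem \cite{Pet} on measures in $\mathbb R^h$ with determinate marginals. Mass transport lets us move the root to the coordinate being approximated, and (\ref{eq.L2}) controls all the others.

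\begin{prop}\label{prop.unique}
Let $\mu,\mu'$ be unimodular laws with $\hom_\mu(H)=\hom_{\mu'}(H)$ for every finite connected $H$. If the degree distribution $\nu$ of $\mu$ is determinate, then $\mu=\mu'$.
\end{prop}

\begin{proof}
The star counts agree, so $\mu'$ also has degree distribution $\nu$. Fix a connected $H$ on $[h]$ and write
\[
 I_\mu(f_1,\dots,f_h)=\sum_{x\in\N^h}\hom_\mu(H,x)\prod_{i=1}^hf_i(x_i).
\]
If $f_i(x)=x^{k_i}$, this equals $\hom_\mu(H')$, where $H'$ is obtained by attaching $k_i$ pendant edges at each vertex $i$. By Lemma~\ref{lem.star}, the series therefore converges absolutely for all $f_i$ of polynomial growth.

\begin{claim}
If each $f_i$ is either a polynomial or the indicator of a single integer, then $I_\mu(f_1,\dots,f_h)=I_{\mu'}(f_1,\dots,f_h)$.
\end{claim}

We use induction on the number of indicators. If there are none, expand into monomials and apply the hypothesis to the graphs $H'$.

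Otherwise let $f_u$ be an indicator. Root $H$ at $u$ and put
\[
 Y(G,o)=\sum_{\phi:\,\phi(u)=o}\ \prod_{i\ne u}f_i\bigl(d(\phi(i))\bigr),
\]
where the sum is over homomorphisms. Then $I_\mu(f_1,\dots,f_h)=\E_\mu[f_u(d)Y]$, and the same holds with any polynomial in place of $f_u$. The variable $|Y|$ is bounded by a finite linear combination of counts $N_{H',u}$. By (\ref{eq.L2}), $Y$ belongs to both $L^2(\mu)$ and $L^2(\mu')$.

Given $\epsilon>0$, Lemma~\ref{lem.riesz} provides a polynomial $p$ with $\|f_u-p\|_{L^2(\nu)}<\epsilon$. The induction hypothesis gives $\E_\mu[p(d)Y]=\E_{\mu'}[p(d)Y]$. Since $d$ has law $\nu$ under both measures, the Cauchy--Schwarz inequality yields
\[
 \bigl|\E_\mu[f_u(d)Y]-\E_{\mu'}[f_u(d)Y]\bigr|
 \le\epsilon\bigl(\|Y\|_{L^2(\mu)}+\|Y\|_{L^2(\mu')}\bigr).
\]
As $Y$ does not depend on $\epsilon$, the claim follows.

Taking every $f_i$ to be an indicator, we get $\hom_\mu(H,x)=\hom_{\mu'}(H,x)$ for all $H$ and $x$. Classifying homomorphisms by their fibres gives
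\begin{equation}\label{eq.quot}
 \hom_\mu(H,x)=\sum_P\emb_\mu(H/P,x/P).
\end{equation}
Here $P$ runs over the partitions of $[h]$ into independent sets on which $x$ is constant, $H/P$ is the simple quotient graph, and $x/P$ is the induced labelling. Each $H/P$ is connected, and it has fewer than $h$ vertices unless $P$ consists of singletons. By induction on $h$, we obtain $\emb_\mu(H,x)=\emb_{\mu'}(H,x)$. Lemma~\ref{lem.marked} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Lemma~\ref{lem.star}, each count is bounded for large $n$.

\emph{(i)$\Leftrightarrow$(ii).} Summing (\ref{eq.quot}) over $x$ gives a unitriangular linear relation between the two families of counts.

\emph{(iii)$\Rightarrow$(ii).} The function $N_{H,u}$ is continuous on $\G$. By (\ref{eq.L2}), it is uniformly integrable under $\mu_n$ for large $n$. Hence
\begin{equation}\label{eq.pass}
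 \hom_{\mu_n}(H)\to\hom_\mu(H)\quad\text{along any subsequence on which }\mu_n\to\mu .
\end{equation}

\emph{(ii)$\Rightarrow$(iii).} The sequence is tight by Lemma~\ref{lem.tight}. Every subsequential limit is unimodular and, by (\ref{eq.pass}), has the counts $\lim\hom_{\mu_n}(H)$. In particular its degree moments are $m_k$. By Proposition~\ref{prop.unique}, only one unimodular law has these counts. This proves (iii) and the last assertion.
\end{proof}

\section{Indeterminate degree distributions}\label{sec.sharp}

We first show that (\ref{eq.carleman}) is exactly the right growth condition.

\begin{theorem}\label{thm.growth}
Let $M_1,M_2,\dots$ be positive numbers with $M_k^{1/k}$ non-decreasing. The following are equivalent:
\begin{enumerate}[(i)]
\item every left convergent sequence whose degree moments satisfy $m_k\le C^kM_k$ for some $C$ and all $k\ge1$ converges locally weakly;
\item $\sum_kM_k^{-1/(2k)}=\infty$.
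\end{enumerate}
If (ii) fails, a counterexample to (i) can be found among forests whose degree distributions converge.
\end{theorem}

Taking $M_k=k^{k/\alpha}$ shows that a limiting degree tail of order at most $\exp(-cx^\alpha)$ is sufficient for $\alpha\ge1/2$ and insufficient for $\alpha<1/2$. The next result concerns individual degree distributions.

\begin{theorem}\label{thm.law}
Let $\nu$ be a law on $\N$ with all moments finite. Consider the statements:
\begin{enumerate}[(a)]
\item $\nu$ is determinate;
\item every left convergent sequence whose degree moments are those of $\nu$ converges locally weakly;
\item no other law on $\N$ has the same moments as $\nu$.
\end{enumerate}
Then (a)$\Rightarrow$(b)$\Rightarrow$(c). If there are $c>0$ and $x_0\in\N$ such that
\begin{equation}\label{eq.regular}
 \nu(x)\ge\nu(x+1)\quad\text{and}\quad\nu(x)\ge e^{-cx}\qquad\text{for all }x\ge x_0,
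\end{equation}
then the three statements are equivalent. In general, (c) does not imply (b).
\end{theorem}

\begin{remark}
The last assertion explains why Theorem~\ref{thm.main} asks for determinacy on $[0,\infty)$, although degrees are integers. We do not have an exact criterion for (b) that covers all irregular laws $\nu$. Laws with $\nu(x)\le e^{-cx}$ for large $x$ satisfy (\ref{eq.carleman}), and hence all three statements.
\end{remark}

Our counterexamples are disjoint unions. Let $F_1,F_2,\dots$ be pairwise non-isomorphic finite connected graphs. Let $w_i\ge0$ be weights, not all zero, with $\sum_iw_i|F_i|^k<\infty$ for every $k$. For large $n$, let $G_n$ consist of $\lfloor nw_i\rfloor$ copies of each $F_i$. By dominated convergence,
\begin{equation}\label{eq.union}
 \frac{\hom(H,G_n)}{|G_n|}\to\frac{\sum_iw_i\hom(H,F_i)}{\sum_iw_i|F_i|},
 \qquad
 U(G_n)\to\frac{\sum_iw_i|F_i|\,U(F_i)}{\sum_iw_i|F_i|}.
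\end{equation}
The limit law determines the weights up to a common factor. Suppose that two non-proportional weight systems give the same limiting counts. Interlacing their sequences then gives a left convergent sequence with no local weak limit.

\begin{proof}[Proof of Example~\ref{ex.spider}]
We claim that $\hom(H,S(x,y))$ is a polynomial in $x,y$. Fix the independent set $A$ of vertices of $H$ that are sent to the centre. Each component of $H-A$ is mapped into a single leg, in $\alpha x+\beta y$ ways, where $\alpha,\beta$ do not depend on $x,y$. Multiplying over the components and summing over $A$ proves the claim.

Spiders with $x+y\ge3$ are pairwise non-isomorphic. Such a spider has one vertex of degree $x+y$, exactly $y$ vertices of degree $2$, and $x+y$ leaves. For weights $w(x,y)$ supported on these spiders, (\ref{eq.union}) therefore shows:
\begin{itemize}
\item the limiting counts depend only on the joint moments of $w$;
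\item the limiting degree distribution depends only on the image of $w$ under $(x,y)\mapsto x+y$ and on $\sum y\,w(x,y)$.
\end{itemize}
The laws of $(X+2,X'+2)$ and $(X'+2,X+2)$ are different, but they agree in all these respects.
\end{proof}

For a random variable $\Lambda\ge0$, let $\mathrm{Po}(\Lambda)$ be the mixed Poisson law. Its factorial moments are the moments of $\Lambda$. Its generating function $\E e^{-(1-s)\Lambda}$ determines the law of $\Lambda$. Thus Poisson mixing turns two different laws on $[0,\infty)$ with equal moments into two different laws on $\N$ with equal moments. We also use the bound
\begin{equation}\label{eq.fact}
 x^k\le2^k(x)_k+(2k)^k\qquad(x\in\N).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm.growth}]
If (ii) holds, then (i) follows from (\ref{eq.carleman}) and Theorem~\ref{thm.main}.

Suppose now that the non-increasing sequence $a_k=M_k^{-1/(2k)}$ has a finite sum $A$. We use the classical infinite product from the proof of the Denjoy--Carleman theorem,
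\[
 \psi(s)=\Bigl(\frac{\sin s}{s}\Bigr)^2\prod_{i\ge1}\Bigl(\frac{\sin a_is}{a_is}\Bigr)^2 .
\]
This is the characteristic function of a sum of independent uniform variables, and that sum is bounded in modulus by $L=2+2A$. Since $a_i^{-2}\le M_k^{1/k}$ for $i\le k$, we have
\[
 0\le s^{2k}\psi(s)\le M_k\,(\sin s/s)^2 .
\]
So the Fourier transform of $\psi$ is smooth and vanishes outside $[-L,L]$. Differentiating it at $2L$ gives $\int s^{2k}\psi(s)\cos(2Ls)\,ds=0$ for all $k\ge0$.

Let $\Lambda,\Lambda'$ be the squares of random variables with the even densities proportional to $\psi(s)(1\pm\cos2Ls)$. They have different laws and equal moments, and these moments are $O(M_k)$.

Apply Example~\ref{ex.spider} with $X\sim\mathrm{Po}(\Lambda)$ and $X'\sim\mathrm{Po}(\Lambda')$, and interlace the two sequences. Since $a_k\le A/k$, we have $M_k^{1/k}\ge k^2/A^2$. Thus (\ref{eq.fact}) gives $\|X\|_k=\|X'\|_k=O(M_k^{1/k})$. The degree moments satisfy $m_k\le\E(X+X'+4)^k+2^k$, which is at most $C^kM_k$ for a suitable $C$.
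\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.law}]
\emph{(a)$\Rightarrow$(b).} This is Theorem~\ref{thm.main}.

\emph{(b)$\Rightarrow$(c).} In (\ref{eq.union}), give the clique $K_{x+1}$ the weight $\nu(x)/(x+1)$. The limiting degree distribution is $\nu$. The limiting count of $H$ is $\sum_x\nu(x)\chi_H(x+1)/(x+1)$, where $\chi_H$ is the chromatic polynomial. Since $\chi_H(0)=0$, this is a linear combination of moments of $\nu$. So if (c) fails, interlacing contradicts (b).

\emph{(c)$\Rightarrow$(a) under (\ref{eq.regular}).} Suppose that $X\sim\nu$ and that some $X'\ge0$ has the same moments but a different law. Put $D=e^{c+1}$. Let $\pi$ and $\pi'$ be the laws $\mathrm{Po}(X/D)$ and $\mathrm{Po}(X'/D)$, shifted by $x_0$. They are different and have equal moments. With $p_x(\lambda)=e^{-\lambda}\lambda^x/x!$,
\[
 \pi(x_0+x)=\sum_{y\in\N}\nu(y)\,p_x(y/D).
\]
The function $p_x$ is unimodal, is at most $1$ and has integral $1$, so $\sum_yp_x(y/D)\le D+1$. By monotonicity, the terms with $y\ge x_0+x$ contribute at most $(D+1)\nu(x_0+x)$. For $y<x_0+x$,
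\[
 p_x(y/D)\le D^{-x}\frac{(x_0+x)^x}{x!}\le e^{x_0-cx}\le e^{(1+c)x_0}\nu(x_0+x).
\]
Hence $\pi\le K\nu$ for some constant $K$. Then $\nu+(\pi'-\pi)/K$ is another law on $\N$ with the moments of $\nu$, so (c) fails.

A law that satisfies (c) but not (b) is constructed in Appendix~\ref{sec.appendix}.
\end{proof}

\section{Applications}\label{sec.app}

We state three consequences of the above results and methods, and prove them in Section~\ref{sec.proofs}.

\subsection{Tree counts}

In the setting of Bollob\'as and Riordan \cite{BR}, short cycles are rare and the limiting tree counts satisfy $s(T)\le C^{|T|}$. A much weaker bound, imposed on stars alone, is enough.

\begin{corollary}\label{cor.trees}
Suppose that $G_n$ has $o(|G_n|)$ cycles of each fixed length, and that $\emb(T,G_n)/|G_n|\to s(T)<\infty$ for every finite tree $T$. If $s(K_{1,k})\le C^kk^{2k}$ for all $k\ge1$, then $G_n$ converges locally weakly to a random tree, whose law is determined by $s$. The statement becomes false if $k^{2k}$ is replaced by $k^{(2+\epsilon)k}$, for any $\epsilon>0$.
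\end{corollary}

\subsection{Random graphs}

For a random finite graph $G_n$, the averaged law $\E\,U(G_n)$ is unimodular, so Theorem~\ref{thm.main} applies directly to expected counts. There is also a version for convergence in probability, which assumes nothing about expectations.

\begin{corollary}\label{cor.random}
Let $G_n$ be random finite graphs. Suppose that $\hom(H,G_n)/|G_n|$ converges in probability to a finite constant $t(H)$ for every finite connected $H$. If the sequence $t(K_{1,k})$ is determinate, then $U(G_n)$ converges in probability to a non-random law $\mu$, and $\hom_\mu=t$.
\end{corollary}

\subsection{Right convergence}

A \emph{target} consists of a finite set of states, positive weights $\alpha_i$, and a symmetric matrix $J$ with positive entries. Its partition function on $G$ is
\[
 Z(G)=\sum_\sigma\prod_{v\in V(G)}\alpha_{\sigma(v)}\prod_{vw\in E(G)}J_{\sigma(v)\sigma(w)},
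\]
where $\sigma$ runs over all assignments of states to vertices.

Borgs, Chayes, Kahn and Lov\'asz \cite{BCKL} proved that, for bounded degrees, convergence of the free energies $|G_n|^{-1}\log Z(G_n)$ for all weakly interacting targets implies local convergence. Their proof recovers subgraph counts from the Mayer expansion. With unbounded degrees these counts may diverge, and by Section~\ref{sec.sharp} they may fail to determine the limit even when they converge. We keep the Mayer expansion but choose targets that damp each vertex exponentially in its degree. No condition on higher moments is then needed.

\begin{theorem}\label{thm.right}
Let $\epsilon\in(0,1)$, and let $G_n$ be finite graphs in which the degree of a uniformly random vertex is uniformly integrable. Suppose that $|G_n|^{-1}\log Z(G_n)$ converges for every target with all $J_{ij}\in(1-\epsilon,1]$. Then $G_n$ converges locally weakly.
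\end{theorem}

Uniform integrability cannot be dropped. The stars $K_{1,n}$ have convergent free energies and no local weak limit in $\G$.

\subsection{Proofs}\label{sec.proofs}

\begin{proof}[Proof of Corollary~\ref{cor.trees}]
The numbers $s(K_{1,k})$ are the limiting factorial moments of the degree. So all degree moments converge, and (\ref{eq.fact}) gives $m_k\le C_1^kk^{2k}$ for some $C_1$. Thus (\ref{eq.carleman}) holds.

Let $H$ be connected with a cycle of length $l$, and root it at a vertex $u$ of that cycle. By the Cauchy--Schwarz inequality and (\ref{eq.L2}),
\[
 \frac{\emb(H,G_n)}{|G_n|}\le\bigl(\E N_{H,u}^2\bigr)^{1/2}\,\pr(o\text{ lies on an $l$-cycle})^{1/2}\to0 ,
\]
where $\E$ and $\pr$ refer to $U(G_n)$. Hence Theorem~\ref{thm.main} applies, and the limit $\mu$ is determined by $s$. By (\ref{eq.quot}) and (\ref{eq.pass}), $\emb_\mu(H)=0$ whenever $H$ contains a cycle, so $\mu$ is supported on trees. The last assertion is Theorem~\ref{thm.growth} with $M_k=k^{(2+\epsilon)k}$.
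\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.random}]
There are countably many graphs $H$. So every subsequence has a further subsequence along which all the counts converge almost surely. Along it, Theorem~\ref{thm.main} shows that $U(G_n)$ converges almost surely to the unique unimodular law with counts $t$. This law does not depend on the subsequence or on the outcome.
\end{proof}

For Theorem~\ref{thm.right} we use the Koteck\'y--Preiss criterion, in the form given by Ueltschi \cite[Theorem~1]{Uel}.

\begin{lemma}\label{lem.cluster}
Let $\mathcal X$ be a finite set, let $z:\mathcal X\to\mathbb C$, and let $f:\mathcal X^2\to[-1,0]$ be symmetric. Suppose that some $a:\mathcal X\to[0,\infty)$ satisfies $\sum_y|z(y)f(x,y)|e^{a(y)}\le a(x)$ for all $x$. Then
\[
 \sum_{k\ge0}\frac1{k!}\sum_{x\in\mathcal X^k}\prod_iz(x_i)\prod_{i<j}\bigl(1+f(x_i,x_j)\bigr)=e^{L},
\]
where
\[
 L=\sum_{k\ge1}\frac1{k!}\sum_{x\in\mathcal X^k}\prod_iz(x_i)\sum_g\prod_{ij\in E(g)}f(x_i,x_j)
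\]
and $g$ runs over the connected graphs on $[k]$. The series over $k$ and $x$ converges absolutely, and $|L|\le\sum_x|z(x)|e^{a(x)}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm.right}]
Fix a connected graph $H$ on $[h]$ and $\delta>0$ with $(1-\delta)^3>1-\epsilon$. Choose $\theta_i\in(1-\delta,1)$ for $i\in[h]$. Choose $b_{ij}=b_{ji}\in(0,\delta)$ for $ij\in E(H)$, and put $b_{ij}=0$ for all other pairs. Consider the target with states $0,1,\dots,h$ and
\[
 \alpha_0=J_{00}=1,\qquad\alpha_i=\lambda_i,\qquad J_{0i}=\theta_i,\qquad J_{ij}=\theta_i\theta_j(1-b_{ij})\qquad(i,j\in[h]).
\]
Its partition function on $G$ is the sum in Lemma~\ref{lem.cluster} with $\mathcal X=V(G)\times[h]$ and
\[
 z(v,i)=\lambda_i\theta_i^{d(v)},\qquad f\bigl((v,i),(w,j)\bigr)=-\ii_{v=w}-b_{ij}\ii_{vw\in E(G)} .
\]

Take $\eta>0$ with $\theta_ie^\eta\le1$ for all $i$, and put $a(v,i)=\eta(d(v)+1)$ and $r=\eta e^{-\eta}/h$. For complex $\lambda_i$ with $|\lambda_i|<r$ we have $|z|e^a\le\eta/h$. Each $(v,i)$ interacts with at most $h(d(v)+1)$ elements of $\mathcal X$. So the lemma applies and gives $|L|\le\eta|G|$.

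The functions $L/|G_n|$ are thus holomorphic and uniformly bounded on this polydisc. By hypothesis they converge on $(0,r)^h$. By Montel's theorem and the identity theorem, their Taylor coefficients converge. The coefficient of $\lambda_1\cdots\lambda_h$ is
\[
 \frac1{|G_n|}\sum_{\phi:[h]\to V(G_n)}\ \prod_i\theta_i^{d(\phi(i))}\sum_g\prod_{ij\in E(g)}\bigl(-\ii_{\phi(i)=\phi(j)}-b_{ij}\ii_{\phi(i)\phi(j)\in E(G_n)}\bigr).
\]
This is a multi-affine polynomial in the $b_{ij}$, $ij\in E(H)$. It converges on an open box, so each of its coefficients converges.

We extract the coefficient of $\prod_{ij\in E(H)}b_{ij}$. Only graphs $g\supseteq H$ contribute, and all of these are connected. The sum over their remaining edges equals $\prod_{ij\notin E(H)}(1-\ii_{\phi(i)=\phi(j)})$, the product being over pairs $i<j$. The coefficient is therefore $(-1)^{|E(H)|}$ times
\begin{equation}\label{eq.damped}
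 \frac1{|G_n|}\sum_{\text{embeddings }\phi}\ \prod_i\theta_i^{d(\phi(i))}=\sum_{x\in\N^h}\emb_{U(G_n)}(H,x)\,\theta^x ,
\end{equation}
where $\theta^x=\prod_i\theta_i^{x_i}$.

Restricting the sum on the left to $\phi(1)=o$ defines a continuous function on $\G$. This function is at most $\prod_i\sup_{x\in\N}x^{c_i}\theta_i^x<\infty$, where $c_i$ is the number of children of $i$ in a spanning tree of $H$ rooted at $1$. Hence (\ref{eq.damped}) passes to weak limits.

Let $\mu,\mu'$ be subsequential limits of $U(G_n)$. The power series $\sum_x\emb_\mu(H,x)\theta^x$ and $\sum_x\emb_{\mu'}(H,x)\theta^x$ converge on the open unit polydisc and agree on $(1-\delta,1)^h$. So their coefficients agree, and $\mu=\mu'$ by Lemma~\ref{lem.marked}. The sequence is tight by Lemma~\ref{lem.tight}, so it converges.
\end{proof}

\appendix

\section{A law satisfying (c) but not (b) in Theorem~\ref{thm.law}}\label{sec.appendix}

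We use the classical device of annihilating polynomials by weights $1/F'$ at the zeros of an entire function $F$, see \cite{BoS}. The zeros are placed in consecutive pairs, so that $F\ge0$ on $\N$.

For $j\ge2$ let $D_j=\{4^j,4^j+1\}$, and let $D=\bigcup_jD_j$. Put
\[
 q_j(z)=\Bigl(1-\frac z{4^j}\Bigr)\Bigl(1-\frac z{4^j+1}\Bigr),\qquad
 F_n=\prod_{j=2}^nq_j,\qquad F=\lim_nF_n ,
\]
with $F_1=1$. For $x\in D_j$ we have
\begin{itemize}
\item $q_i(x)\ge4^{2(j-i)-1}>1$ for $2\le i<j$;
\item $|q_j'(x)|\ge1/(2x^2)$;
\item $q_i(x)\ge(1-2\cdot4^{j-i})^2$ for $i>j$.
\end{itemize}
Consequently there is an absolute constant $C$ such that, for $x\in D_j$ and $n\ge j$,
\begin{equation}\label{eq.Fbound}
 \frac1{|F_n'(x)|}\le\frac{Cx^2}{F_{j-1}(x)},\qquad F_{j-1}(x)\ge4^{(j-2)^2}.
\end{equation}
The same bound holds for $|a(x)|$, where $a(x)=1/F'(x)$.

By Lagrange interpolation, the sum of $p(x)/F_n'(x)$ over the zeros of $F_n$ vanishes for every polynomial $p$ with $\deg p\le\deg F_n-2$. Letting $n\to\infty$, and using (\ref{eq.Fbound}) for domination, we get
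\begin{equation}\label{eq.annih}
 \sum_{x\in D}a(x)p(x)=0\qquad\text{for every polynomial }p .
\end{equation}

\subsection{Two forests with the same counts}

For $x\in D$ and $0\le y\le x$, give the spider $S(x-y,y)$ the non-negative weights
\[
 w_\pm(x,y)=\frac1{(x)_5}\sum_{l=0}^5\binom5l\bigl(|a(x)|\pm(-1)^la(x)\bigr)\,\pr\bigl(\mathrm{Bin}(x,l/5)=y\bigr).
\]
By (\ref{eq.Fbound}), all their moments are finite. The formula for binomial factorial moments gives
\[
 \sum_y(y)_i\bigl(w_+(x,y)-w_-(x,y)\bigr)=2\gamma_i\,a(x)\frac{(x)_i}{(x)_5},
 \qquad\gamma_i=\sum_{l=0}^5(-1)^l\binom5l\Bigl(\frac l5\Bigr)^i .
\]
Here $\gamma_i=0$ for $i\le4$ and $\gamma_5\ne0$. For $i\ge5$, the ratio $(x)_i/(x)_5$ is a polynomial in $x$. So (\ref{eq.annih}) shows that $w_+$ and $w_-$ have the same joint moments, while the case $i=5$ shows that $w_+\ne w_-$. The cases $i=0,1$ show that they have the same $x$-marginal and the same value of $\sum y\,w_\pm(x,y)$.

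By the proof of Example~\ref{ex.spider}, the two sequences of forests have equal limiting counts, different local weak limits, and a common limiting degree distribution $\nu$. Thus $\nu$ does not satisfy (b). It is supported on $\{1,2\}\cup D$, and $\nu(x)=O(|a(x)|x^{-5})$ for $x\in D$.

\subsection{The degree distribution satisfies (c)}

Let $P_n(z)=(z-1)(z-2)F_n(z)$ and $P=\lim_nP_n$. Each $P_n$ is non-negative on $\N$. For $x\in D_j$ with $j>n$ we have $F_n(x)\le F_{j-1}(x)$. So (\ref{eq.Fbound}) gives $P_n(x)\nu(x)=O(1/x)$, uniformly in $n$ and $j$. At all other points of the support of $\nu$, the polynomial $P_n$ vanishes. Hence $\int P_n\,d\nu\to0$.

Let $\nu'$ be a law on $\N$ with the moments of $\nu$. Then also $\int P_n\,d\nu'\to0$. Fix $w\in\N$.

If $w\notin\{1,2\}\cup D$, then $P_n(w)\to P(w)>0$, so $\nu'(w)=0=\nu(w)$.

Otherwise, $Q_n(z)=P_n(z)/(z-w)$ is a polynomial for large $n$, and $|Q_n|\le P_n$ on $\N\setminus\{w\}$. Therefore
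\[
 \int Q_n\,d\nu'=P_n'(w)\nu'(w)+o(1),\qquad\int Q_n\,d\nu=P_n'(w)\nu(w)+o(1).
\]
The two integrals are equal, and $P_n'(w)\to P'(w)\ne0$. So $\nu'(w)=\nu(w)$ in this case too. Thus $\nu'=\nu$, which completes the proof of Theorem~\ref{thm.law}. \qed

\end{document}
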